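\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Hydrodynamic limit of a coupled Cucker--Smale system]{Hydrodynamic limit of a coupled Cucker--Smale system with ill-prepared data: optimal rate and critical singularity}
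\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the hydrodynamic limit of a kinetic thermomechanical Cucker--Smale equation driven by a background fluid, in the strong and weak relaxation regimes of Kim, Poyato and Soler. We remove their smallness conditions on the initial oscillation of the internal variable. For Lipschitz influence functions, the whole family converges to the unique solution of the limiting system, and we find the optimal rate. For influence functions that degenerate to $|x|^{-\lambda}$, the limit was known for $\lambda\le1$ and well-prepared data. We prove it, along subsequences, for every $\lambda<3$, in every dimension and for every initial probability measure, and we show that it fails for every $\lambda\ge3$. For $\lambda\le1$ the limiting system has a unique solution, so that the whole family converges.
\end{abstract}

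\maketitle

\section{Introduction}

Flocks, schools and cell colonies organize themselves through pairwise exchanges of information, which often concern more than position and velocity. The Cucker--Smale model \cite{CS} describes the alignment of velocities. Its thermomechanical version (TCS), due to Ha and Ruggeri \cite{HR}, gives each agent an internal variable $\theta>0$ that modulates the exchange of momentum. Kim, Poyato and Soler \cite{KPS} immersed a sparse kinetic TCS population in a background TCS fluid $(\bar\rho,\bar u,\bar e)$. After scaling, their model reads
\begin{equation}\label{kin}
\begin{aligned}
\partial_tf_\e+v\cdot\nabla_xf_\e&+\frac1\e\nabla_v\cdot\Big[\Big(F_\e-\nabla W*\rho_\e+a(t)-\frac v\theta\Big)f_\e\Big]\\
&+\frac1\e\partial_\theta\Big[\Big(G_\e+\kappa_\e\Big(\frac1\theta-\frac1{\theta^\infty(t)}\Big)\Big)f_\e\Big]=0
\end{aligned}
\end{equation}
for $t\in[0,T]$, $z=(x,v,\theta)\in\R^{2d}\times(0,\infty)$ and $0<\e\le1$. Here $\rho_\e=\int f_\e\,dv\,d\theta$ is the density, $j_\e=\int vf_\e\,dv\,d\theta$ will denote the current, and
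\[
F_\e=\int\phi_\e(x-x_*)\Big(\frac{v_*}{\theta_*}-\frac v\theta\Big)f_\e(t,dz_*),\qquad
G_\e=\int\zeta_\e(x-x_*)\Big(\frac1\theta-\frac1{\theta_*}\Big)f_\e(t,dz_*).
\]
The fluid enters only through $a=\int\bar\rho\bar u/\bar e\,dx$ and $1/\theta^\infty=\int\bar\rho/\bar e\,dx$. The relaxation is \emph{strong} if $\kappa_\e=1$ and \emph{weak} if $\kappa_\e=\e$. The influence functions are of one of two types:
\begin{itemize}
\item[(R)] $\phi_\e=\phi$ and $\zeta_\e=\zeta$ are fixed, even, nonnegative and in $W^{1,\infty}(\R^d)$. In the weak regime $\zeta>0$, as is implicit in \cite[Lemma 4.2]{KPS}.
\item[(S)] $\phi_\e(x)=(\e^2+c_1|x|^2)^{-\lambda_1/2}$ and $\zeta_\e(x)=(\e^2+c_2|x|^2)^{-\lambda_2/2}$, with $c_i,\lambda_i>0$.
\end{itemize}
With $\phi_0=\phi$ in case (R) and $\phi_0=(c_1|x|^2)^{-\lambda_1/2}$ in case (S), the expected limit is
\begin{equation}\label{lim}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad\rho(0)=\rho^0,\\
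&u+(\phi_0*\rho)u-\phi_0*(\rho u)=\vartheta(t)\,b[\rho],\qquad b[\rho]:=a(t)-\nabla W*\rho.
\end{aligned}
\end{equation}
In the strong regime $\vartheta=\theta^\infty$. In the weak regime $\dot\vartheta=1/\vartheta-1/\theta^\infty$ and $\vartheta(0)=\theta_0$.

Let $[\theta_m,\theta_M]$ contain the initial and background values of the internal variable. In case (R), Theorems 3.1 and 4.1 of \cite{KPS} give weak convergence of a subsequence of $(\rho_\e,j_\e)$ to a solution of \eqref{lim}. They require bounded kinetic energy and the compatibility condition
\begin{equation}\label{compat}
\sup_\e\diam\supp_\theta f_\e^0<\theta_m^2/\theta_M,
\end{equation}
together with uniformly bounded supports in the weak regime. In case (S), \cite{KPS} treats $\lambda_1\le1$ and needs $\diam\supp_\theta f_\e^0=O(\e)$.

The related results that we know concern models without internal variable. For bounded influence functions, small-inertia limits were obtained by Fetecau, Sun and Tan \cite{FST}, Carrillo and Choi \cite{CC}, Choi \cite{Ch} and, with noise, Huang, Lv and Wang \cite{HLW}. The singular limit was introduced by Poyato and Soler \cite{PS}. In our normalization they reached the exponent $1$, and they solved the limiting system uniquely for small regular densities. In the different setting of mean-field limits, Fabisiak and Peszek \cite{FP} handle exponents up to $2$. Beyond $2$ there is a new obstacle: a smooth test function may have infinite alignment energy.

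We assume only the following, for some constants $M$ and $0<\theta_m\le\theta_M$:
\begin{equation}\label{H}
\begin{aligned}
&\nabla W\in W^{1,\infty}(\R^d),\qquad a,\theta^\infty\in W^{1,\infty}(0,T),\qquad\theta_m\le\theta^\infty\le\theta_M,\\
&f_\e^0\text{ is a compactly supported probability measure},\quad\supp_\theta f_\e^0\subset[\theta_m,\theta_M],\\
&\textstyle\int|v|\,df_\e^0\le M,\qquad\rho_\e^0\to\rho^0\in\cP(\R^d)\text{ narrowly},\qquad e_\e\to0.
\end{aligned}
\end{equation}
Here $e_\e:=|\int\theta\,df_\e^0-\theta_0|$ in the weak regime and $e_\e:=0$ in the strong one. The supports may grow as $\e\to0$. These conditions follow from those of \cite{KPS}. In particular, $a$ and $\theta^\infty$ are Lipschitz there, because $\bar u$ and $\bar e$ have bounded material derivatives.

Under \eqref{H}, and in both regimes, we prove four results.
\begin{enumerate}
\item In case (R), the whole family $f_\e$ converges to the monokinetic distribution given by the unique solution of \eqref{lim}. The rate is $O(\e)$, under the confinement hypothesis of \cite{KPS} if the relaxation is weak, and this is optimal (Theorem \ref{T-reg}).
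\item In case (S), for all $\lambda_1<3$ and all $\lambda_2$, the limit holds along subsequences. It is monokinetic, and $u(t)$ is uniquely determined by $\rho(t)$ (Theorem \ref{T-sing}).
\item For $\lambda_1\le1$, system \eqref{lim} has exactly one solution for each probability measure $\rho^0$, and the whole family converges (Theorem \ref{T-uniq}).
\item For every $\lambda_1\ge3$ the limit fails, even for well-prepared smooth data (Theorem \ref{T-fail}).
\end{enumerate}
Thus the range of exponents is optimal. We do not know whether the limit is unique for $1<\lambda_1<3$, and we do not consider singular potentials $W$.

The compatibility conditions of \cite{KPS} arise in the estimate of the kinetic energy. We replace that estimate by an $L^1$ contraction and, in case (S), by a truncation in the spirit of Boccardo and Gallou\"et \cite{BG}. To pass the exponent $2$, we flatten test functions where the mass concentrates. This is related to the Lipschitz truncation of Acerbi and Fusco \cite{AF}, and it supplies recovery sequences in the sense of Mosco \cite{Mo}. The counterexample uses the well-known first-order reduction of the one-dimensional model (see \cite{CZ}) and the mechanism by which a finite nonlocal energy forces a function to be constant \cite{Br}.

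Section \ref{S2} contains the a priori estimates. Sections \ref{S3} and \ref{S4} deal with regular and singular influence functions, and Section \ref{S5} with the counterexample. Appendix \ref{App} proves a density result for nonlocal energies.

\medskip
\noindent{\bf Notation.}

\noindent$\bullet$ {\it Averages}: On a probability space $(\Omega,\mathbb P)$ we write $g=g(\omega)$, $g_*=g(\omega_*)$, $\Delta g=g-g_*$ and $\hat g=(g+g_*)/2$. The brackets $\av\cdot$, $\av\cdot_*$ and $\aav\cdot$ denote integration in $\omega$, in $\omega_*$ and in both. We use $\Delta$ in the same way for functions on $\R^d$. We set $\sgn z=z/|z|$ and $\sgn0=0$.

\noindent$\bullet$ {\it Distances}: $W_1$ is the Wasserstein distance and $\dd$ is the transport distance with cost $\min\{1,|\cdot|\}$, which metrizes narrow convergence. Given $(\rho,u)$, we put $f=\rho(t,x)\delta_{u(t,x)}(v)\delta_{\vartheta(t)}(\theta)$ and
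\[
\mathcal D_\e:=\sup_{t\le T}\dd(\rho_\e(t),\rho(t))+\int_0^T\dd(f_\e(t),f(t))\,dt.
\]
We write $j_\e\rightharpoonup\rho u$ for narrow convergence on $[0,T]\times\R^d$. Since $j_\e(t)$ will be bounded in total variation, this implies the weak-$*$ convergence used in \cite{KPS}.

\noindent$\bullet$ {\it Constants}: $c,C>0$ do not depend on $\e$, and $B:=\|a\|_\infty+\|\nabla W\|_\infty$.

\section{Characteristic system and a priori estimates}\label{S2}

In this section \eqref{H} holds, together with (R) or (S).

\subsection{Characteristic system}
Let $(\Omega,\mathbb P)=(\supp f_\e^0,f_\e^0)$. The solution $f_\e(t)$ is the law of the characteristics $(X,V,\Theta)(t)$, whose dependence on $\e$ we omit. Put $\beta=1/\Theta$, $\beta^\infty=1/\theta^\infty$, $b=b[\rho_\e](t,X)$ and $L_kg=\av{k(\Delta X)\Delta g}_*$. Then $|b|\le B$ and
\begin{equation}\label{char}
\dot X=V,\qquad\e\dot V+(1+L_{\phi_\e})(\beta V)=b,\qquad\e\dot\Theta=L_{\zeta_\e}\beta+\kappa_\e(\beta-\beta^\infty).
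\end{equation}
Inside brackets, kernels are evaluated at $\Delta X$. For even $k$ we have
\begin{equation}\label{sym}
\av{h\,L_kg}=\tfrac12\aav{k\,\Delta g\,\Delta h}.
\end{equation}
For fixed $\e$, \eqref{char} is a locally Lipschitz ODE in $C(\Omega)$. Since $L_kg\ge0$ at a maximum point of $g$, the maximum principle gives
\[
\theta_m\le\Theta\le\theta_M.
\]
The equation for $V$ is then linear with bounded coefficients, so the solution exists on $[0,T]$. We also have $\theta_m\le\vartheta\le\theta_M$.

\subsection{Moment estimates}

\begin{lemma}[$L^1$ contraction]\label{L-L1}
If $z$ is Lipschitz in time and $\e\dot z+(1+L_{\phi_\e})(\beta z)=g$, then
\[
\e\frac d{dt}\av{|z|}+\frac1{\theta_M}\av{|z|}\le\av{|g|}.
\]
\end{lemma}

\begin{proof}
Multiply by $\sgn z=\sgn(\beta z)$ and use \eqref{sym}. The map $\sgn$ is monotone, so $\Delta(\beta z)\cdot\Delta\sgn z\ge0$.
\end{proof}

Taking $z=V$ gives the following bounds.

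\begin{corollary}[First velocity moment]\label{C-mom}
We have $\av{|V|}\le\max\{M,\theta_MB\}$ and $\av{|X(t)-X(s)|}\le C|t-s|$. In particular, $\limsup_{\e\to0}\sup_t\mathbb P(|X(t)|>R)\to0$ as $R\to\infty$.
\end{corollary}

\subsection{Concentration of the internal variable}

\begin{lemma}[Concentration of internal variable]\label{L-temp}
Let $\tau_\e:=\int_0^T\av{|\Theta-\vartheta|}\,dt$. Then $\tau_\e\to0$ and
\begin{equation}\label{ent}
\int_0^T\Big(\aav{\zeta_\e|\Delta\beta|^2}+\kappa_\e\av{|\beta-\beta^\infty|^2}\Big)dt\le C\e.
\end{equation}
Moreover, $\tau_\e\le C(\e+e_\e)$ in the strong regime. The same bound holds in the weak regime if {\rm(R)} holds and the supports of $f_\e^0$ are uniformly bounded.
\end{lemma}

\begin{proof}
$\bullet$ {\sc Step 1}. Estimate \eqref{ent} follows by integrating the identity
\[
\e\frac d{dt}\av{\log\Theta-\beta^\infty\Theta}=\tfrac12\aav{\zeta_\e|\Delta\beta|^2}+\kappa_\e\av{|\beta-\beta^\infty|^2}-\e\dot\beta^\infty\av\Theta.
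\]

$\bullet$ {\sc Step 2}. In the strong regime, multiply the equation for $\Theta$ by $\sgn(\Theta-\theta^\infty)$. By \eqref{sym} the alignment term is nonpositive, so
\[
\e\frac d{dt}\av{|\Theta-\theta^\infty|}+\theta_M^{-2}\av{|\Theta-\theta^\infty|}\le C\e.
\]
Hence $\tau_\e\le C\e$.

$\bullet$ {\sc Step 3}. In the weak regime, $\frac d{dt}(\av\Theta-\vartheta)=\av\beta-1/\vartheta$. Gr\"onwall's lemma gives
\begin{equation}\label{tau}
\tau_\e\le Ce_\e+C\int_0^T\aav{|\Delta\Theta|}\,dt.
\end{equation}
For each $R$ we have $\zeta_\e\ge c_R>0$ on $\{|x|\le2R\}$. By \eqref{ent},
\[
\int_0^T\aav{|\Delta\Theta|^2}\,dt\le C\e/c_R+C\sup_t\mathbb P(|X(t)|>R).
\]
Letting $\e\to0$ and then $R\to\infty$ shows that $\tau_\e\to0$.

Now assume (R) and uniformly bounded supports. From
\[
\e\partial_t|V|+|V|/\theta_M\le B+\|\phi\|_\infty\av{|V|}/\theta_m
\]
we get $|V|+|X|\le C$, so $\zeta(\Delta X)\ge c$. Therefore
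\[
\e\frac d{dt}\aav{|\Delta\Theta|^2}=2\aav{(\zeta+\e)\Delta\beta\,\Delta\Theta}\le-c\aav{|\Delta\Theta|^2},
\]
and the integral in \eqref{tau} is at most $C\e$.
\end{proof}

\section{Hydrodynamic limit for regular influence functions}\label{S3}

\subsection{The limiting velocity}

\begin{lemma}[Implicit velocity equation]\label{L-w}
Let $k\ge0$ and $g$ belong to $W^{1,\infty}(\R^d)$, and let $\mu\in\cP(\R^d)$. The equation $(1+k*\mu)w=g+k*(w\mu)$ has a unique solution in $C_b(\R^d)$. It is Lipschitz, $\|w\|_\infty\le\|g\|_\infty$, and for a.e.\ $x$
\begin{equation}\label{grad}
(1+k*\mu)\nabla w(x)=\nabla g(x)+\int\nabla k(x-y)(w(y)-w(x))\,\mu(dy).
\end{equation}
\end{lemma}

\begin{proof}
The map $w\mapsto(g+k*(w\mu))/(1+k*\mu)$ is a contraction of $C_b$. It preserves the ball of radius $\|g\|_\infty$, and its values are Lipschitz. Differentiating the equation gives \eqref{grad}.
\end{proof}

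Assume (R). For a random variable $X$ with law $\mu$, let $\mathbf w(t,X):=w(X)$, where $w$ is given componentwise by Lemma \ref{L-w} with $k=\phi$ and $g=b[\mu](t,\cdot)$. Thus $\mathbf w$ is bounded and
\[
\mathbf w+\av{\phi(\Delta X)\Delta\mathbf w}_*=a(t)-\av{\nabla W(\Delta X)}_*.
\]
Subtract two such equations and multiply by the sign of the difference, as in Lemma \ref{L-L1}. Since $\phi$ and $\nabla W$ are bounded and Lipschitz, we find
\begin{equation}\label{stab}
\av{|\mathbf w(t,X)-\mathbf w(t',X')|}\le C\big(\av{\min\{1,|X-X'|\}}+|t-t'|\big).
\end{equation}

We shall use the following fact \cite[Proposition 8.1.8]{AGS}. If a Borel field $u$ is bounded and uniformly Lipschitz in $x$, then every narrowly continuous curve of probability measures solving $\partial_t\rho+\nabla\cdot(\rho u)=0$ is the image of $\rho(0)$ under the flow of $u$.

\subsection{Hydrodynamic limit of \eqref{kin}}

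\begin{theorem}\label{T-reg}
Assume \eqref{H} and {\rm(R)}, in either regime. System \eqref{lim} has a unique distributional solution with $\rho\in C([0,T];\cP(\R^d))$ and $u\in L^1(\rho\,dt)$. As $\e\to0$, we have $\mathcal D_\e\to0$ and $j_\e\rightharpoonup\rho u$. In the strong regime, and in the weak regime if the supports of $f_\e^0$ are uniformly bounded,
\begin{equation}\label{rate}
\mathcal D_\e\le C\big(\dd(\rho_\e^0,\rho^0)+e_\e+\e\big).
\end{equation}
The same estimate holds with $W_1$ in place of $\dd$ on both sides. The order $\e$ cannot be improved.
\end{theorem}

\begin{proof}
$\bullet$ {\sc Step 1}. Enlarge $\Omega$ so that it carries a variable $\bar X^0$ with law $\rho^0$, optimally coupled with $X(0)$. By \eqref{stab} and Picard's theorem for $\bar X-\bar X^0$ in $L^1(\Omega)$, the problem
\begin{equation}\label{limode}
\partial_t\bar X=\vartheta(t)\mathbf w(t,\bar X),\qquad\bar X(0)=\bar X^0,
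\end{equation}
has a unique solution. Its law solves \eqref{lim}. Conversely, for any solution of \eqref{lim}, the velocity equation shows that $u(t)$ agrees $\rho(t)$-a.e.\ with the function given by Lemma \ref{L-w}. By \eqref{grad} this field is uniformly Lipschitz. Hence $\rho$ is transported by its flow, which solves \eqref{limode}. This proves uniqueness.

$\bullet$ {\sc Step 2}. Let $w(t)=\mathbf w(t,X(t))$. For fixed $\e$ it is Lipschitz in time in the uniform norm, because $V$ is bounded and $(1+L_\phi)^{-1}$ does not increase that norm. By \eqref{stab} and Corollary \ref{C-mom}, $\av{|\dot w|}\le C$. The difference $z=V-\Theta w$ satisfies
\[
\e\dot z+(1+L_\phi)(\beta z)=-\e\dot\Theta w-\e\Theta\dot w.
\]
In both regimes, \eqref{char} gives $\av{|\e\dot\Theta|}\le C(\av{|\Theta-\vartheta|}+\e)$. Lemma \ref{L-L1} then yields $\int_0^T\av{|z|}\,dt\le C(\e+\tau_\e)$, and so
\[
\int_0^T\av{|V-\vartheta\,\mathbf w(t,X)|}\,dt\le C(\e+\tau_\e).
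\]

$\bullet$ {\sc Step 3}. Let $E(t)=\av{\min\{1,|X-\bar X|\}}$. We have $E(t)\le E(0)+\int_0^t\av{|V-\partial_t\bar X|}\,ds$, and \eqref{stab} gives
\[
\av{|V-\partial_t\bar X|}\le\av{|V-\vartheta\,\mathbf w(t,X)|}+CE.
\]
By Gr\"onwall's lemma,
\[
\sup_tE+\int_0^T\av{|V-\partial_t\bar X|+|\Theta-\vartheta|}\,dt\le C(E(0)+\e+\tau_\e).
\]
The convergences and \eqref{rate} now follow from Lemma \ref{L-temp}. For $W_1$, take $E=\av{|X-\bar X|}$.

Finally, let $W=0$, $a=0$, $\theta^\infty=\theta_0=1$ and $f_\e^0=\delta_{(0,\mathbf e_1,1)}$. Then $\rho(t)=\delta_0$ and $X(t)=\e(1-e^{-t/\e})\mathbf e_1$, so $\mathcal D_\e\ge c\e$.
\end{proof}

\section{Hydrodynamic limit for singular influence functions}\label{S4}

In this section \eqref{H} and (S) hold, and $\lambda:=\lambda_1\in(0,3)$. Note that $\phi_\e$ is comparable to $(\e+|x|)^{-\lambda}$, uniformly in $\e\in[0,1]$.

\subsection{Variational solutions}
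For $\mu\in\cP(\R^d)$ define
\[
\cE_\mu(g,h)=\frac12\iint_{x\ne x_*}\phi_0(x-x_*)\Delta g\,\Delta h\,d\mu\,d\mu,\qquad\cB_\mu(g,h)=\int gh\,d\mu+\cE_\mu(g,h).
\]
The space $\cF_\mu=\{g\in L^2(\mu):\cE_\mu(g,g)<\infty\}$ is a Hilbert space for $\cB_\mu$. We shall often use that a sequence which is bounded in $\cF_\mu$ and converges in $L^2(\mu)$ converges weakly in $\cF_\mu$.

\begin{definition}
A \emph{variational solution} of \eqref{lim} is a pair $\rho\in C([0,T];\cP(\R^d))$, $u\in L^\infty(\rho\,dt)$ that solves the continuity equation with datum $\rho^0$ and has the following property. For a.e.\ $t$, each component $u_i(t)$ belongs to $\cF_{\rho(t)}$ and
\begin{equation}\label{var}
\cB_{\rho(t)}(u_i(t),g)=\vartheta(t)\int b_i[\rho]\,g\,d\rho(t)\qquad\text{for all }g\in\cF_{\rho(t)}.
\end{equation}
\end{definition}

By the Riesz theorem, \eqref{var} determines $u(t)$ from $\rho(t)$. For $\lambda\le2$, bounded Lipschitz functions belong to $\cF_\mu$. Hence \eqref{var} contains the symmetrized distributional formulation of \cite{KPS,PS}.

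\subsection{A bounded approximation of the velocity}
With ill-prepared data we have no uniform bound on the kinetic energy. We show instead that $V$ is close in $L^1$ to a bounded function with bounded dissipation. Define
\[
(p,q)=(\Theta,1)\quad\text{if }\lambda_2\le\lambda_1,\qquad(p,q)=(1,\beta)\quad\text{if }\lambda_2>\lambda_1.
\]
Let $(\bar p,\bar q)$ be the same pair with $\Theta$ replaced by $\vartheta$. Then $\bar p/\bar q=\vartheta$, and $p-\bar p$ and $q-\bar q$ tend to $0$ in $L^1((0,T)\times\Omega)$. Set
\[
\|g\|_\e^2:=\int_0^T\big(\av{g^2}+\aav{\phi_\e|\Delta g|^2}\big)dt.
\]
Note that $\|gh\|_\e\le C(\|g\|_\infty\|h\|_\e+\|h\|_\infty\|g\|_\e)$. With $\sigma_\e:=C(\e+\tau_\e)^{1/2}\to0$, we claim that
\begin{equation}\label{pq}
\int_0^T|\av{\e\dot p\,g}|\,dt\le\sigma_\e\|g\|_\e,\qquad\int_0^T\aav{\phi_\e|\Delta q|^2}\,dt\le\sigma_\e^2.
\end{equation}
If $\lambda_2\le\lambda_1$, the second bound is trivial. The first follows from \eqref{char}, \eqref{sym}, \eqref{ent} and the Cauchy--Schwarz inequality, because $\zeta_\e\le C(1+\phi_\e)$. If $\lambda_2>\lambda_1$, the first bound is trivial, and the second follows from Lemma \ref{L-temp} because $\phi_\e\le C(1+\zeta_\e)$.

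From now on $V$ and $b$ stand for one fixed component. Let $Y$ solve the linear problem
\begin{equation}\label{Y}
\e p\dot Y+qY+\av{\phi_\e\hat q\,\Delta Y}_*=b,\qquad Y(0)=0.
\end{equation}

\begin{lemma}[Bounded approximation]\label{L-Y}
We have $\|Y\|_\infty+\|Y\|_\e\le C$,
\begin{equation}\label{enY}
\int_0^T\Big(\av{qY^2}+\tfrac12\aav{\phi_\e\hat q|\Delta Y|^2}\Big)dt\le\int_0^T\av{bY}\,dt+C\sigma_\e,
\end{equation}
and $\int_0^T\av{|V-\bar pY|}\,dt\to0$.
\end{lemma}

\begin{proof}
$\bullet$ {\sc Step 1}. Let $q_m=\min\{1,1/\theta_M\}$. The maximum principle gives $|Y|\le B/q_m$. Multiplying \eqref{Y} by $Y$, we find
\[
\frac\e2\frac d{dt}\av{pY^2}+\av{qY^2}+\tfrac12\aav{\phi_\e\hat q|\Delta Y|^2}=\av{bY}+\tfrac12\av{\e\dot pY^2}.
\]
By \eqref{pq}, the time integral of the last term is at most $C\sigma_\e\|Y\|_\e$. This gives first $\|Y\|_\e\le C$ and then \eqref{enY}.

$\bullet$ {\sc Step 2}. Write $V=py$, so that $\beta V=qy$. Since $\Delta(qy)=\hat q\Delta y+\hat y\Delta q$, the difference $r=y-Y$ satisfies
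\[
\e p\dot r+qr+\av{\phi_\e(\hat q\Delta r+\hat r\Delta q)}_*=-\e\dot p\,(r+Y)-\av{\phi_\e\hat Y\Delta q}_*.
\]
Let $\Gamma(0)=0$, $\Gamma'(r)=\max\{-1,\min\{1,r\}\}$ and $S=\Gamma'(r)$. Then $rS-\Gamma(r)=S^2/2$. Multiplying by $S$ and symmetrizing, we obtain
\begin{multline*}
\e\frac d{dt}\av{p\Gamma(r)}+\av{qrS}+\tfrac12\aav{\phi_\e(\hat q\Delta r+\hat r\Delta q)\Delta S}\\
=-\av{\e\dot p\,(\tfrac12S^2+YS)}-\tfrac12\aav{\phi_\e\hat Y\Delta q\,\Delta S}.
\end{multline*}
If $\Delta S\ne0$, the segment between $r$ and $r_*$ meets $[-1,1]$, so $|\hat r|\le1+|\Delta r|/2$. Moreover, $\hat q-|\Delta q|/2=\min\{q,q_*\}\ge q_m$ and $\Delta r\,\Delta S\ge|\Delta S|^2$. Therefore
\[
(\hat q\Delta r+\hat r\Delta q)\Delta S\ge q_m|\Delta S|^2-|\Delta q||\Delta S|.
\]
Put $N=\int_0^T(\av{rS}+\aav{\phi_\e|\Delta S|^2})\,dt$, so that $N\ge\|S\|_\e^2$. We integrate in time and use \eqref{pq}, Step 1 and $\av{p\Gamma(r)}(0)\le M$. The result is
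\[
N\le C\e+C\sigma_\e(1+N^{1/2}),
\]
so $N\to0$. Since $|r|\le|S|+rS$, it follows that $r\to0$ in $L^1$. Finally, $V-\bar pY=pr+(p-\bar p)Y$.
\end{proof}

\subsection{Adapted test functions}
Since $0<\lambda<3$, we can fix $\gamma\in(0,1)$ with $\lambda-2<\gamma<\lambda$. Let $\psi:\R^d\to[0,1]$ be $\ell$-Lipschitz, with $\ell\ge1$. For $\mu\in\cP(\R^d)$, $\e\in[0,1]$ and $\eta\in(0,1]$, define
\[
J(s)=\int\frac{\mu(dx)}{(\e+|s-\psi(x)|)^\gamma},\qquad\psi^\eta[\mu,\e](x)=\int_0^{\psi(x)}\frac{ds}{1+\eta J(s)}.
\]

\begin{lemma}[Flattening]\label{L-flat}
The function $\psi^\eta=\psi^\eta[\mu,\e]$ has the following properties, with $C$ depending only on $c_1,\lambda,\gamma$.
\begin{enumerate}
\item $\int_0^1J\,ds\le C$, $|\Delta\psi^\eta|\le|\Delta\psi|$ and $0\le\psi-\psi^\eta\le C\eta$.
\item For all $x\in\R^d$ and $\delta>0$,
\[
\int_{0<|x-x_*|\le\delta}\phi_\e(x-x_*)|\Delta\psi^\eta|^2\,\mu(dx_*)\le C\eta^{-1}\ell^{2+\gamma}\delta^{2+\gamma-\lambda}.
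\]
\item If $\mu_n\to\mu$ narrowly, $\e_n\to\e$ and $\psi_n\to\psi$ locally uniformly, then $\psi_n^\eta[\mu_n,\e_n]\to\psi^\eta[\mu,\e]$ locally uniformly.
\item For $\e>0$, $\|\psi^\eta[\mu,\e]-\psi^\eta[\mu',\e]\|_\infty\le2\ell\e^{-\gamma}W_1(\mu,\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (1) holds because $\gamma<1$. The others follow from $0\le1-(1+\eta J)^{-1}\le\min\{1,\eta J\}$.

For (2), consider a shell $r/2<|x-x_*|\le r$. Let $m$ be the mass of the closed ball $\bar B_r(x)$, which we may assume positive. If $s$ lies between $\psi(x)$ and $\psi(x_*)$, then $|s-\psi|\le2\ell r$ on that ball. Hence $J(s)\ge m(\e+2\ell r)^{-\gamma}$, and
\[
|\Delta\psi^\eta|^2\le(\ell r)^2\,\frac{(\e+2\ell r)^\gamma}{\eta m}.
\]
The shell has mass at most $m$, so it contributes at most
\[
C\eta^{-1}\ell^{2+\gamma}r^2(\e+r)^{\gamma-\lambda}\le C\eta^{-1}\ell^{2+\gamma}r^{2+\gamma-\lambda}.
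\]
Summing over $r=2^{-n}\delta$, $n\ge0$, proves (2).

The map $(\e,s')\mapsto(\e+|\cdot-s'|)^{-\gamma}$ is continuous from $[0,1]^2$ to $L^1(0,1)$. In (3) we therefore have $J_n\to J$ in $L^1(0,1)$, which gives the claim. For (4), the function $s\mapsto(\e+|s|)^{-\gamma}$ has total variation $2\e^{-\gamma}$, so $\|J-J'\|_{L^1}\le2\ell\e^{-\gamma}W_1(\mu,\mu')$.
\end{proof}

In particular, $\psi^\eta[\mu,0]$ always belongs to $\cF_\mu$, even if $\psi$ does not. Its norm is bounded in terms of $\ell$ and $\eta$.

\subsection{Hydrodynamic limit of \eqref{kin}}

\begin{theorem}\label{T-sing}
Assume \eqref{H} and {\rm(S)} with $0<\lambda_1<3$ and $\lambda_2>0$, in either regime. Every sequence $\e\to0$ has a subsequence along which $\mathcal D_\e\to0$ and $j_\e\rightharpoonup\rho u$, where $(\rho,u)$ is a variational solution of \eqref{lim}.
\end{theorem}

\subsection*{Proof of compactness}
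By Corollary \ref{C-mom} and the Arzel\`a--Ascoli theorem, a subsequence of $\rho_\e$ converges to some $\rho$ in $C([0,T];(\cP(\R^d),\dd))$. Then $b[\rho_\e]\to b[\rho]$ uniformly. Since $Y$ is bounded, along a further subsequence there is $\mathsf y\in L^\infty(\rho\,dt)$ such that
\[
\int_0^T\av{\varphi(t,X)Y}\,dt\to\int_0^T\!\!\int\varphi\,\mathsf y\,d\rho\,dt\qquad\text{for all }\varphi\in C_b([0,T]\times\R^d).
\]
We do this for each component and set $u=\bar p\,\mathsf y$. Lemma \ref{L-Y} gives $j_\e\rightharpoonup\rho u$, so the continuity equation holds.

Let $\Xi_\e\to\Xi$ locally uniformly on $[0,T]\times\R^{2d}$, where the $\Xi_\e$ are continuous and uniformly bounded. By tightness, the integral of $\Xi_\e$ against $\rho_\e(t)$ in either spatial variable converges boundedly and locally uniformly. Since also $\hat q-\bar q\to0$ in $L^1$, we obtain
\begin{equation}\label{tensor}
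\int_0^T\aav{\Xi_\e(t,X,X_*)\,\hat q\,\Delta Y}\,dt\to\int_0^T\bar q\iint\Xi\,\Delta\mathsf y\,d\rho\,d\rho\,dt.
\end{equation}
Take $\Xi$ continuous with compact support in $\{x\ne x_*\}$. Apply \eqref{tensor} to $\phi_\e\Xi$ and use $|\Delta Y|^2\ge2\Xi\Delta Y-\Xi^2$. The supremum over such $\Xi$ yields
\begin{equation}\label{lsc}
\int_0^T\bar q\,\cE_{\rho(t)}(\mathsf y,\mathsf y)\,dt\le\liminf_{\e\to0}\frac12\int_0^T\aav{\phi_\e\hat q|\Delta Y|^2}\,dt<\infty.
\end{equation}
In particular, $\mathsf y(t)\in\cF_{\rho(t)}$ for a.e.\ $t$.

\subsection*{Proof of the limit}
$\bullet$ {\sc Step 1}. Fix $\psi,\ell,\eta$ as in Lemma \ref{L-flat}, and $\alpha\in C_c^1(0,T)$. In this step constants may depend on them. Put
\[
\Psi(t)=\psi^\eta[\rho_\e(t),\e](X(t)).
\]
Lemma \ref{L-flat} and Corollary \ref{C-mom} give $0\le\Psi\le1$, $\|\Psi\|_\e\le C$ and $\av{|\dot\Psi|}\le C\e^{-\gamma}$. Multiplying \eqref{Y} by $\alpha\Psi$, we get
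\begin{multline*}
\int_0^T\alpha\Big(\av{qY\Psi}+\tfrac12\aav{\phi_\e\hat q\,\Delta Y\Delta\Psi}-\av{b\Psi}\Big)dt\\
=\e\int_0^T\av{pY\partial_t(\alpha\Psi)}\,dt+\int_0^T\alpha\av{\e\dot p\,Y\Psi}\,dt.
\end{multline*}
By \eqref{pq} and Lemma \ref{L-Y}, the right-hand side is $O(\e^{1-\gamma}+\sigma_\e)$.

On the left, $\psi^\eta[\rho_\e(t),\e]\to\psi^\eta[\rho(t),0]$ locally uniformly in $(t,x)$, by Lemma \ref{L-flat}(3). This identifies the limits of the two single averages. Split the double average with a continuous cutoff that vanishes for $|\Delta X|\le\delta/2$ and equals $1$ for $|\Delta X|\ge\delta$. The part away from the diagonal converges by \eqref{tensor}. By Lemma \ref{L-flat}(2), the other part is at most $C\|Y\|_\e\,\delta^{(2+\gamma-\lambda)/2}$. The corresponding part of the limiting expression is also $O(\delta^{(2+\gamma-\lambda)/2})$, by \eqref{lsc}. We let $\e\to0$ and then $\delta\to0$. As $\alpha$ is arbitrary, for a.e.\ $t$
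\begin{equation}\label{id}
\bar q(t)\,\cB_{\rho(t)}(\mathsf y(t),g)=\int b[\rho]\,g\,d\rho(t)
\end{equation}
holds with $g=\psi^\eta[\rho(t),0]$.

$\bullet$ {\sc Step 2}. For each $\ell\in\mathbb N$, take a countable set of $\ell$-Lipschitz functions $\psi:\R^d\to[0,1]$ that is dense among them for locally uniform convergence. Let $\eta\in\{1/n:n\in\mathbb N\}$. Outside one null set of times, \eqref{id} holds for all these choices. Fix such a time, with $\mathsf y(t)\in\cF_{\rho(t)}$.

By Lemma \ref{L-flat}(2),(3) and weak convergence in $\cF_{\rho(t)}$, identity \eqref{id} extends to $\psi^\eta[\rho(t),0]$ for every Lipschitz $\psi$ with values in $[0,1]$. If also $\psi\in\cF_{\rho(t)}$, then $\psi^\eta\to\psi$ weakly in $\cF_{\rho(t)}$ as $\eta\to0$, by Lemma \ref{L-flat}(1). By linearity, \eqref{id} holds for all bounded Lipschitz $g\in\cF_{\rho(t)}$. These functions are dense by Proposition \ref{P-dense}. Hence \eqref{id} holds on all of $\cF_{\rho(t)}$, and this is \eqref{var} because $\bar p/\bar q=\vartheta$.

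$\bullet$ {\sc Step 3}. Take $g=\mathsf y(t)$ in \eqref{id} and compare with \eqref{enY} and \eqref{lsc}. We obtain
\[
\limsup_{\e\to0}\int_0^T\bar q\,\av{Y^2}\,dt\le\int_0^T\bar q\int\mathsf y^2\,d\rho\,dt.
\]
Let $\xi=\xi(t,x)$ be bounded and Lipschitz. Expanding $|Y-\xi(t,X)/\bar p|^2$ and using Lemma \ref{L-Y}, we get, now for the full vector $V$,
\[
\limsup_{\e\to0}\int_0^T\av{|V-\xi(t,X)|}\,dt\le C\|u-\xi\|_{L^2(\rho\,dt)}.
\]
By the triangle inequality,
\[
\dd(f_\e,f)\le\av{|V-\xi(t,X)|+|\Theta-\vartheta|}+C_\xi\,\dd(\rho_\e,\rho)+\int|u-\xi|\,d\rho.
\]
Integrate in time, let $\e\to0$, and then let $\xi\to u$ in $L^2(\rho\,dt)$. This shows that $\mathcal D_\e\to0$ and ends the proof of Theorem \ref{T-sing}.\qed

\subsection{Weakly singular influence functions}

\begin{theorem}\label{T-uniq}
Let $0<\lambda_1\le1$. For every $\rho^0\in\cP(\R^d)$, system \eqref{lim} has exactly one variational solution. Its velocity has a bounded representative that is uniformly Lipschitz in $x$. Consequently, the whole family converges in Theorem \ref{T-sing}.
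\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{T-sing}, since $\rho^0$ is a narrow limit of compactly supported measures.

$\bullet$ {\sc Step 1}. Let $w_\e$ be given by Lemma \ref{L-w} with $k=\phi_\e$, and put $\ell=\Lip(w_\e)$. Since $|x||\nabla\phi_\e(x)|\le\lambda\phi_\e(x)\le\phi_\e(x)$, identity \eqref{grad} gives
\[
|\nabla w_\e|\le\frac{\Lip(g)+\ell\,\phi_\e*\mu}{1+\phi_\e*\mu}=\ell-\frac{\ell-\Lip(g)}{1+\phi_\e*\mu}.
\]
As $\phi_\e*\mu$ is bounded, this forces $\ell\le\Lip(g)$, for every $\mu$ and $\e$.

Let $w$ be a locally uniform limit point of $w_\e$ as $\e\to0$. By dominated convergence, $\cB_\mu(w,h)=\int gh\,d\mu$ for all bounded Lipschitz $h$. By Proposition \ref{P-dense}, this holds for all $h\in\cF_\mu$. Thus all limit points coincide on $\supp\mu$.

Given a variational solution, apply this with $\mu=\rho(t)$ and $g=\vartheta b_i[\rho]$. Then $\limsup_nw_{1/n}$ is a representative of $u_i$ that is Borel in $(t,x)$, bounded and uniformly Lipschitz in $x$.

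$\bullet$ {\sc Step 2}. Let $(\rho^k,u^k)$, $k=1,2$, be two solutions with the same datum. Let $X^k$ be the flows of these representatives and $U^k=u^k\circ X^k$. The maps $X^k(t)$ are uniformly bi-Lipschitz and carry $\rho^0$ to $\rho^k(t)$. Composition with $X^k(t)$ therefore maps $\cF_{\rho^k(t)}$ onto $H:=\cF_{\rho^0}$. For a.e.\ $t$ and all $h\in H^d$, equation \eqref{var} becomes
\[
\int U^k\cdot h\,d\rho^0+\frac12\iint_{x\ne x_*}\phi_0(\Delta X^k)\Delta U^k\cdot\Delta h\,d\rho^0d\rho^0=\vartheta\int b[\rho^k](X^k)\cdot h\,d\rho^0.
\]
The functions $Z=X^1-X^2$ and $\dot Z=U^1-U^2$ are bounded and Lipschitz, so they belong to $H^d$. Since $|\Delta X^k|$ is comparable to $|x-x_*|$ and $|\Delta U^2|\le C|x-x_*|$, we have
\[
|\phi_0(\Delta X^1)-\phi_0(\Delta X^2)|\,|\Delta U^2|\le C\phi_0(x-x_*)|\Delta Z|.
\]
The two forces differ by at most $C\|Z\|_{L^2(\rho^0)}$ in $L^2(\rho^0)$. Subtracting the two identities with $h=\dot Z$ gives $\|\dot Z\|_H\le C\|Z\|_H$. As $Z(0)=0$, Gr\"onwall's lemma yields $Z=0$ in $H^d$. Hence $\rho^1=\rho^2$, and the velocities agree by \eqref{var}.
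\end{proof}

\section{Failure of the limit for strongly singular influence functions}\label{S5}

For $\lambda_1\ge3$, a filament of vanishing mass can act as a rigid rod. Take the background at rest, so that $a=0$ and $\theta^\infty=\theta_0=1$. Let $W\in C_c^\infty(\R^d)$ be radial, with $W(x)=|x|^2/2$ for $|x|\le2$. Put $\rho^0=\frac12(\delta_0+\delta_{\mathbf e_1})$.

\begin{theorem}\label{T-fail}
Assume {\rm(S)} with $\lambda_1\ge3$ and $\lambda_2>0$, in any dimension and in either regime. There are data $f_\e^0\in C_c^\infty$ that satisfy \eqref{H}, have uniformly bounded supports and $\diam\supp_\theta f_\e^0\le\e^2$, converge to $\rho^0\otimes\delta_0\otimes\delta_1$, and are such that
\begin{equation}\label{frozen}
\sup_{t\le T}\dd(\rho_\e(t),\rho^0)\to0.
\end{equation}
The constant curve $\rho^0$ is not the density of any solution of \eqref{lim}. Moreover, there is a second family of data with the same properties and the same limit for which \eqref{frozen} fails along every subsequence.
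\end{theorem}

\begin{proof}
For fixed $\e$, the solution of \eqref{char} depends continuously on its initial value in the uniform norm. Mollifying the data on a sufficiently small scale therefore does not affect the conclusions, and we may work with measures.

Take $V(0)=0$ and $\Theta(0)=1$, so that $\Theta\equiv1$. Let the labels be $\omega\in[0,1]$, with $X(0)=\omega\mathbf e_1$ and
\[
\mathbb P=\tfrac{1-m}2(\delta_0+\delta_1)+m\,d\omega,\qquad m=\min\{\tfrac13,|\log\e|^{-1/4}\}.
\]
The motion stays on the axis, which we identify with $\R$.

$\bullet$ {\sc Step 1}. The maximum principle gives $|V|\le B$, so $D=X-\omega$ is bounded. Let $\Phi(s)=\int_0^s\phi_\e$. Then $L_{\phi_\e}V=\frac d{dt}\av{\Phi(\Delta X)}_*$, and integrating \eqref{char} in time gives
\begin{equation}\label{first}
\av{\Phi(\Delta\omega+\Delta D)-\Phi(\Delta\omega)}_*=\int_0^tb\,ds-D-\e V.
\end{equation}
Put $\varrho=\e+|\Delta\omega|\le2$. Since $\phi_\e\ge c\varrho^{-\lambda_1}$ within distance $\varrho$ of $\Delta\omega$, for every $s\in\R$ we have
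\[
s\big(\Phi(\Delta\omega+s)-\Phi(\Delta\omega)\big)\ge c\varrho^{-\lambda_1}|s|\min\{|s|,\varrho\}\ge c\varrho^{-2}\frac{s^2}{|s|+\varrho}.
\]
Here we used $\lambda_1\ge3$. Multiplying \eqref{first} by $D$ and symmetrizing, we obtain, uniformly in $t$,
\begin{equation}\label{plastic}
\iint\frac1{\varrho^2}\,\frac{|\Delta D|^2}{|\Delta D|+\varrho}\,d\mathbb P\,d\mathbb P\le C.
\end{equation}

$\bullet$ {\sc Step 2}. Let $k=2^n\le1/\e$ with $n\ge0$. Divide $(0,1)$ into consecutive intervals $I_1,\dots,I_k$ of length $1/k$, and put $I_0=\{0\}$ and $I_{k+1}=\{1\}$. Each of these sets has mass at least $m/k$, and $\varrho\le3/k$ on $I_i\times I_{i+1}$. The differences of the means of $D$ on consecutive sets add up to $\Sigma:=D(1)-D(0)$. The function $s^2/(|s|+3/k)$ is convex. Applying Jensen's inequality on each product and then to the sum over $i$, we get
\[
k^2\sum_{i=0}^k\iint_{I_i\times I_{i+1}}\frac{|\Delta D|^2}{|\Delta D|+3/k}\,d\mathbb P\,d\mathbb P\ge m^2\frac{\Sigma^2}{|\Sigma|+6}.
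\]
For a given pair of labels, the sum of $k^2$ over the dyadic $k\le3/\varrho$ is at most $C\varrho^{-2}$. Summing over $k$ and using \eqref{plastic} therefore gives
\[
m^2|\log\e|\,\frac{\Sigma^2}{|\Sigma|+6}\le C.
\]
Hence $\Sigma\to0$ uniformly in time. Since $\nabla W$ is odd, $\av b=0$ and so $\av D=0$. As $m\to0$, both $D(0)$ and $D(1)$ tend to $0$ uniformly. This proves \eqref{frozen}.

$\bullet$ {\sc Step 3}. If $\rho\equiv\rho^0$, the continuity equation forces $u=0$ at both atoms. The velocity equation is here a system of two algebraic equations, and it gives
\[
(1+\phi_0(\mathbf e_1))\,(u(\mathbf e_1)-u(0))=-\mathbf e_1.
\]
This is a contradiction.

For the second family, take $m=0$ and let $r=X(1)-X(0)$. As long as $|r|\le2$, identity \eqref{first} yields
\[
\Phi(r)-\Phi(1)+r-1+\e\dot r=-\int_0^tr\,ds.
\]
If \eqref{frozen} held along a subsequence, then $r\to1$ uniformly, and we would get $0=-t$.
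\end{proof}

Thus, for $\lambda_1\ge3$, the limiting dynamics is not determined by the limit of the initial data.

\appendix

\section{Density of Lipschitz functions}\label{App}

No doubling or dimension condition on the measure is needed in the following result.

\begin{proposition}\label{P-dense}
Let $0<\lambda<3$ and $\mu\in\cP(\R^d)$. The bounded Lipschitz functions in $\cF_\mu$ are dense in $\cF_\mu$.
\end{proposition}

\begin{proof}
A weakly dense subspace is dense. By truncation, it is therefore enough to find, for each bounded $g\in\cF_\mu$, bounded Lipschitz functions $g_\delta$ that are bounded in $\cF_\mu$ and converge to $g$ in $L^2(\mu)$.

$\bullet$ {\sc Step 1}. Partition $\R^d$ into a grid of half-open cubes of side $\delta\le1$. The letters $Q,Q',R,R'$ denote such cubes, and $nQ$ is the concentric dilate. Let $m_Q=\mu(Q)$, and let $g_Q$ be the mean of $g$ on $Q$, with $g_Q=0$ if $m_Q=0$. Order the cubes totally so that $Q\prec Q'$ implies $m_Q\ge m_{Q'}$. Let $\mu_Q$ be the restriction of $\mu$ to the union of the cubes $R\subset7Q$ with $m_R\le m_Q$. Its mass is at most $7^dm_Q$.

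There are $C/\delta$-Lipschitz functions $0\le\chi_Q\le1$, equal to $1$ on $3Q$ and to $0$ outside $5Q$, such that for all $x$
\begin{equation}\label{cut}
\int_{0<|x-x_*|\le2\sqrt d\,\delta}\phi_0(x-x_*)|\Delta\chi_Q|^2\,\mu_Q(dx_*)\le C\delta^{-\lambda}m_Q.
\end{equation}
Indeed, let $\psi=(1-\operatorname{dist}(\cdot,3Q)/\delta)_+$. If $m_Q=0$, take $\chi_Q=\psi$. Otherwise, apply Lemma \ref{L-flat} to $\psi$ and the normalized measure $\mu_Q$, with $\e=0$, $\eta=1$ and $\ell=1/\delta$. Then divide by $\int_0^1(1+J)^{-1}ds$, which is at least $c$ by Jensen's inequality.

Define
\[
\pi_Q=\chi_Q\prod_{Q'\prec Q}(1-\chi_{Q'}),\qquad g_\delta=\sum_Q\pi_Qg_Q.
\]
A bounded number of factors and terms matter near each point, and $\sum_Q\pi_Q=1$. Hence $g_\delta$ is bounded and Lipschitz. Since $\chi_R=1$ on $R$,
\begin{equation}\label{heavy}
\pi_Q\not\equiv0\text{ on }R\quad\Longrightarrow\quad Q\subset5R\text{ and }m_Q\ge m_R.
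\end{equation}
It follows that $\int_Rg_\delta^2\,d\mu\le\int_{5R}g^2\,d\mu$. The linear maps $g\mapsto g_\delta$ are thus uniformly bounded on $L^2(\mu)$. They converge to the identity on $C_c(\R^d)$, so $g_\delta\to g$ in $L^2(\mu)$.

$\bullet$ {\sc Step 2}. Write $\mathcal I_h(Q,Q')=\iint_{Q\times Q',\,x\ne x_*}\phi_0|\Delta h|^2\,d\mu\,d\mu$. Fix cubes $R,R'$ of positive mass. We claim that
\begin{equation}\label{local}
\mathcal I_{g_\delta}(R,R')\le C\sum\mathcal I_g(Q,Q'),
\end{equation}
where the sum runs over $Q\subset7R$ and $Q'\subset7R'$. We shall use Jensen's inequality in the form
\begin{equation}\label{jensen}
m_Qm_{Q'}|g_Q-g_{Q'}|^2\le\iint_{Q\times Q'}|\Delta g|^2\,d\mu\,d\mu.
\end{equation}

$\diamond$ Suppose that $R'\not\subset3R$, so that the two cubes are at distance at least $\delta$. On $R\times R'$, the quantity $|\Delta g_\delta|$ is at most the largest $|g_Q-g_{Q'}|$ over the cubes that \eqref{heavy} allows for $R$ and $R'$. These satisfy $m_Rm_{R'}\le m_Qm_{Q'}$. Also, distances between points of $Q$ and $Q'$ are at most $C\operatorname{dist}(R,R')$. Thus \eqref{jensen} gives \eqref{local}.

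$\diamond$ Suppose that $R'\subset3R$. Let $R_0$ be the earlier of the two cubes, so that $\chi_{R_0}=1$ on $R\cup R'$. Let $\mathcal N$ be the set of cubes $Q\preceq R_0$ such that $5Q$ meets $R\cup R'$. It has at most $2\cdot5^d$ elements. Each $Q\in\mathcal N$ lies in $7R\cap7R'$ and satisfies $m_Q\ge\max\{m_R,m_{R'}\}$. In particular, $\mu_Q=\mu$ on $R'$.

On $R\cup R'$ we have $g_\delta-g_{R_0}=\sum_{Q\in\mathcal N}\pi_Q(g_Q-g_{R_0})$. On $R\times R'$ we have $|\Delta\pi_Q|\le\sum_{Q'\in\mathcal N}|\Delta\chi_{Q'}|$. Using $|g_Q-g_{R_0}|\le|g_Q-g_{Q'}|+|g_{R_0}-g_{Q'}|$ and $R_0\in\mathcal N$, we find
\[
|\Delta g_\delta|^2\le C\sum_{Q,Q'\in\mathcal N}|g_Q-g_{Q'}|^2|\Delta\chi_{Q'}|^2\qquad\text{on }R\times R'.
\]
By \eqref{cut}, for $Q,Q'\in\mathcal N$,
\[
\mathcal I_{\chi_{Q'}}(R,R')\le C\delta^{-\lambda}m_Rm_{Q'}\le C\delta^{-\lambda}m_Qm_{Q'}.
\]
Since $\phi_0\ge c\delta^{-\lambda}$ on $Q\times Q'$, inequality \eqref{jensen} again gives \eqref{local}.

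Summing \eqref{local} over $R$ and $R'$ yields $\cE_\mu(g_\delta,g_\delta)\le C\cE_\mu(g,g)$, which completes the proof.
\end{proof}

\end{document}
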